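\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\tb}{\mathfrak{t}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Th}{\Theta_{\mathrm{sstd}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\stab}{stab}
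\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\den}{den}

\title{Semistandard Bases for Homomorphisms from Specht Modules\\
to Signed Young Permutation Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lim and Tan constructed semistandard homomorphisms from a Specht module $S^\lambda$ to a signed
permutation module $M(\alpha|\beta)$, and proved that they form a basis of the homomorphism space
when the group algebra is semisimple. We replace semisimplicity by a necessary and sufficient
condition on $\lambda$. In characteristic $p$, these homomorphisms form a basis for every
$(\alpha|\beta)$ if and only if $\lambda$ has no hook of length $p$ and arm length at most one, and
they are linearly independent for every $(\alpha|\beta)$ if and only if $\lambda$ is $p$-regular.
We prove the basis criterion over an arbitrary commutative ring, give the corresponding criterion
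for fixed $(\alpha|\beta)$, and find the optimal common denominators for expressing integral
homomorphisms in terms of semistandard ones.
\end{abstract}

\section{Introduction}

Explicit descriptions of homomorphism spaces are rare in the modular representation theory of the
symmetric groups. One of the most useful is James's semistandard basis for
$\Hom_{\F\sym n}(S^\lambda_\F,M^\alpha_\F)$, where $S^\lambda_\F$ is a Specht module and
$M^\alpha_\F$ is a Young permutation module \cite[Theorem~13.13]{GJ}. It is valid for all $\alpha$
at once, under a hypothesis on $\lambda$ alone: if $\F$ has characteristic $2$, then $\lambda$ should
be $2$-regular.

The signed Young permutation modules $M_\F(\alpha|\beta)$ form a larger class. In odd
characteristic, their summands were classified by Donkin \cite{D}, and include all irreducible Specht
modules by a theorem of Hemmer \cite{H}. Seeking a version of James's theorem for this class, Lim and
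Tan \cite{LT} constructed a family $\Th$ of homomorphisms $S^\lambda_\Z\to M_\Z(\alpha|\beta)$ indexed
by semistandard tableaux. They proved that its reduction $\Th^\F$ is a basis for
$\Hom_{\F\sym n}(S^\lambda_\F,M_\F(\alpha|\beta))$ when $\F\sym n$ is semisimple, and deduced that
every integral homomorphism is a rational combination of members of $\Th$. In characteristic
$p\le n$, they proved linear independence when no semistandard tableau has $p$ nodes of one colour in
a column, and gave examples in which independence or spanning fails.

In this paper, we find the exact hypothesis on $\lambda$ under which James's theorem extends. In
characteristic $p$, the family $\Th^\F$ is a basis for every $(\alpha|\beta)$ if and only if $\lambda$
has no hook of length $p$ and arm length $0$ or $1$; that is, no removable rim $p$-hook of $\lambda$
lies within two adjacent columns. The two arm lengths play different roles. Arm length $0$ is the
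only obstruction to linear independence (Theorem~\ref{T:li}), while arm length $1$ produces
homomorphisms that do not come from characteristic zero (Proposition~\ref{P:extra}). Over a
commutative ring, accordingly, the condition is that the prime hook lengths of the first kind are
units and those of the second kind are non-zero-divisors (Theorem~\ref{T:main}). We also determine
the bicompositions for which one obtains a basis for every $\lambda$ (Theorem~\ref{T:type}), and the
optimal denominators in the rational spanning result of Lim and Tan (Theorem~\ref{T:den}). We do not
compute the homomorphism space for every individual pair $\lambda$, $(\alpha|\beta)$; see
Remark~\ref{R:end}.

The integral statement combines the triangularity found in \cite{LT} with the identity behind James's
submodule theorem. For spanning, we pass to highest weight vectors for the general linear group, as
in Carter and Lusztig \cite{CL}, and use the reduction to rank one familiar from Andersen's work
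on line bundles \cite{A}. The main step is the vanishing of $\Ext^1$ against tensor products with a
Frobenius twisted factor, a kind of condition that has been studied systematically by Touz\'e
\cite{T}. On the negative side, the closest earlier results, besides the examples in \cite{LT}, are
James's description of the trivial submodules of Specht modules \cite[Theorem~24.4]{GJ} and the
calculation by Donkin and Geranios of the $\sym p$-fixed points of $S^\mu_\F$ for $\mu_1<p$
\cite[Lemma~2.1]{DG}.

Section~\ref{S:prelim} fixes notation and collects the results we quote. Section~\ref{S:int} treats
homomorphisms over $\Z$. In Section~\ref{S:basis} we study linear independence and spanning in turn,
and then prove the main results.

\section{Preliminaries}\label{S:prelim}

Throughout, $\OO$ is a nonzero commutative ring and $\F$ is a field of characteristic $p>0$. We let
$\lambda$ be a partition of $n\ge1$, and always write $\mu=\lambda'$ for its conjugate.

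\subsection{Hooks}

Let $m_i=\mu_i-\mu_{i+1}$ be the number of parts of $\lambda$ equal to $i$, for $i\ge1$. Then
$\lambda$ is \emph{$p$-regular}, and $\mu$ is \emph{$p$-restricted}, if $m_i<p$ for all $i$. A node
$(a,i)$ of the Young diagram $[\lambda]$ has \emph{arm length} $\lambda_a-i$ and \emph{hook length}
$\lambda_a-i+\mu_i-a+1$.

\begin{Definition}
For $k\in\{0,1\}$, let $\PP_k(\lambda)$ be the set of primes that occur as hook lengths of nodes of
$[\lambda]$ of arm length $k$.
\end{Definition}

In column $i$, the nodes of arm length $0$ have hook lengths $1,\dots,m_i$, and those of arm length
$1$ have hook lengths $m_i+2,\dots,m_i+m_{i+1}+1$. Hence $p\notin\PP_0(\lambda)$ if and only if
$\lambda$ is $p$-regular, and
\begin{equation}\label{E:P1}
p\in\PP_1(\lambda)\iff p=m_i+1+c\ \text{ for some $i\ge1$ and $1\le c\le m_{i+1}$}.
\end{equation}

\subsection{Specht modules}

Fix a bijective filling $\tb$ of $[\lambda]$ by $1,\dots,n$, with row stabiliser $R$ and column
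stabiliser $C$ in $\sym n$. Put $\kappa=\sum_{\sigma\in C}\sgn(\sigma)\sigma$. The permutation module
$M^\lambda_\Z$ carries the invariant bilinear form $\langle\,,\rangle$ for which the tabloids are
orthonormal. The Specht module $S^\lambda_\Z$ is generated by the polytabloid
$e_\tb=\kappa\{\tb\}$, and $S^\lambda_\OO=\OO\otimes_\Z S^\lambda_\Z$. We have
\begin{equation}\label{E:kappa}
\kappa u=\langle u,e_\tb\rangle e_\tb\qquad(u\in M^\lambda_\Z).
\end{equation}
Indeed, $\kappa u$ is a multiple of $e_\tb$ by \cite[Corollary~4.7]{GJ}, and pairing with $\{\tb\}$
gives the scalar. Following James, put
\[
g^\lambda=\gcd\{\langle e_\tb,\pi e_\tb\rangle:\pi\in\sym n\},\qquad g^\varnothing=1.
\]
By \cite[Lemma~10.4]{GJ}, $\prod_i m_i!$ divides $g^\lambda$, which divides $\prod_i(m_i!)^i$. So the
set of prime divisors of $g^\lambda$ is $\PP_0(\lambda)$.

\subsection{Signed permutation modules and semistandard homomorphisms}

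Let $(\alpha|\beta)$ be a bicomposition of $n$, that is, a pair of compositions with
$|\alpha|+|\beta|=n$, and put $\beta!=\prod_j\beta_j!$. We write the elements of the Young subgroup
$\sym{\alpha|\beta}=\sym\alpha\times\sym\beta$ as $\xi=\xi_\alpha\xi_\beta$. The signed permutation
module is
\[
M_\OO(\alpha|\beta)=\Ind_{\sym\alpha\times\sym\beta}^{\sym n}(\OO\boxtimes\sgn).
\]
It is spanned by the vectors $v_d=d\otimes1$ with $d\in\sym n$, and
$v_{d\xi}=\sgn(\xi_\beta)v_d$. As $d$ runs over a left transversal of $\sym{\alpha|\beta}$, these
vectors form an orthonormal basis for an invariant bilinear form $\langle\,,\rangle$.

Colour the numbers $1,\dots,n$ in order, using $\alpha_1$ copies of $\mathbf c_1$, then $\alpha_2$
copies of $\mathbf c_2$, and so on, followed by $\beta_1$ copies of $\mathbf d_1$, then $\beta_2$
copies of $\mathbf d_2$, and so on. For $d\in\sym n$, let $\T_d$ be the colouring of $[\lambda]$ in
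which the node containing $d(a)$ in $\tb$ has the colour of $a$. These are the $\lambda$-tableaux of
\emph{type} $(\alpha|\beta)$, and $\sym n$ acts on them by $\pi\T_d=\T_{\pi d}$. Such a tableau is
\emph{semistandard} if its rows and columns increase weakly in the order
$\mathbf c_1<\mathbf c_2<\dots<\mathbf d_1<\mathbf d_2<\cdots$, no $\mathbf c_j$ is repeated in a
column, and no $\mathbf d_j$ is repeated in a row. We write $K=K(\lambda,(\alpha|\beta))$ for the
number of semistandard tableaux.

For each semistandard $\T$, choose $d$ with $\T_d=\T$, and put $v_\T=v_d$. The group $\stab_R(\T)$
fixes $v_\T$, while $\stab_C(\T)$ acts on $v_\T$ by the sign character. Let $u_\T$ be the sum of the
$R$-orbit of $v_\T$. Restricting the homomorphism $M^\lambda_\Z\to M_\Z(\alpha|\beta)$ given by
$\{\tb\}\mapsto u_\T$, we obtain
\[
\vartheta_\T\colon S^\lambda_\Z\to M_\Z(\alpha|\beta),\qquad \vartheta_\T(e_\tb)=\kappa u_\T.
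\]
This is the homomorphism attached to $d$ in \cite[Theorem~3.3]{LT}. To see this, note that
$\langle u_\T,v_x\rangle$ equals $\sgn(\xi_\beta)$ if $x=\tau d\xi$ with $\tau\in R$ and
$\xi\in\sym{\alpha|\beta}$, and is zero if $x\notin Rd\sym{\alpha|\beta}$. Thus
$\langle\kappa u_\T,v_x\rangle=\sum_{\sigma\in C}\sgn(\sigma)\langle u_\T,v_{\sigma x}\rangle$ is the
coefficient prescribed there.

We write $\Th$ for the indexed family $(\vartheta_\T)$ and $\Th^\OO$ for its base change to $\OO$.
Put $a_\T=|\stab_C(\T)|$.

\begin{Theorem}[Lim and Tan]\label{T:LT}\leavevmode
\begin{enumerate}
\item[(i)] There is a partial order $\unrhd$ on the semistandard tableaux such that
$\langle\vartheta_\T(e_\tb),v_{\T'}\rangle=0$ unless $\T'\unrhd\T$. Moreover
$\langle\vartheta_\T(e_\tb),v_\T\rangle=a_\T$.
\item[(ii)] $\Th^\Q$ is a basis for $\Hom_{\Q\sym n}(S^\lambda_\Q,M_\Q(\alpha|\beta))$.
\item[(iii)] If $\lambda$ is a $p$-core and $\Th^\F$ is linearly independent, then $\Th^\F$ is a
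basis for $\Hom_{\F\sym n}(S^\lambda_\F,M_\F(\alpha|\beta))$.
\end{enumerate}
\end{Theorem}

Part (i) is \cite[Lemmas~4.4 and~4.6]{LT}, part (ii) is a case of \cite[Theorem~4.11]{LT}, and part
(iii) is \cite[Proposition~4.8 and Remark~4.9]{LT}.

\subsection{General linear groups}\label{SS:GL}

In this subsection $\F$ is algebraically closed. Let $E$ be a vector space with basis
$x_1,\dots,x_N$, where $N=n+2$. Let $G=\mathrm{GL}(E)$, let $B$ be the subgroup of upper triangular
matrices, and let $U$ be its unipotent radical. Modules are finite-dimensional and rational. Weights
are elements of $\Z^N=\bigoplus_i\Z\varepsilon_i$, and the simple roots are
$\delta_i=\varepsilon_i-\varepsilon_{i+1}$. We write $Z^{[1]}$ for the Frobenius twist of a module
$Z$.

The divided power $D^bE$ is the space of symmetric tensors in $E^{\otimes b}$, and we embed
$\Lambda^aE$ in $E^{\otimes a}$ by antisymmetrisation. Put
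$\Lambda^\alpha E=\bigotimes_j\Lambda^{\alpha_j}E$, and define $D^\beta E$ and $\Sym^\beta E$ in the
same way. For a weight $\zeta$ and a $B$-module $Y$, put
\[
H^k(\zeta,Y)=\Ext^k_B(\F_\zeta,Y),
\]
so that $H^0(\zeta,Y)$ is the space of $U$-fixed vectors of weight $\zeta$ in $Y$. We use the
following standard facts.
\begin{enumerate}
\item[(G1)] If $H^k(\zeta,Y)\ne0$, then some weight of $Y$ lies in $\zeta+\sum_i\Z_{\ge0}\delta_i$
\cite[II.4.10]{J}. If $Y$ is a polynomial $G$-module and $H^0(\zeta,Y)\ne0$, then $\zeta$ is a
partition.
\item[(G2)] The module $Y=\Lambda^\alpha E\otimes\Sym^\beta E$ has a good filtration. Hence
$H^1(\mu,Y)=0$, and $\dim H^0(\mu,Y)$ is the coefficient of the Schur function $s_\mu$ in
$e_\alpha h_\beta$ \cite[II.4.5, II.4.13, II.4.16, II.4.21]{J}. By Pieri's rules this coefficient is
$K$.
\item[(G3)] If $\nu$ is a $p$-restricted partition with $|\nu|\le N$, then the simple module $L(\nu)$
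embeds in $E^{\otimes|\nu|}$ \cite[Section~6.4]{Gr}.
\end{enumerate}

The reduction to rank one takes the following form.

\begin{Lemma}\label{L:rankone}
Let $Y$ be a $G$-module, let $1\le i<N$, and let $\zeta$ be a weight with
$r:=\zeta_{i+1}-\zeta_i-1\ge0$. Then $H^0(\zeta,Y)=0$, and the following hold.
\begin{enumerate}
\item[(i)] If $r=0$, then $H^k(\zeta,Y)=0$ for all $k$.
\item[(ii)] If $1\le r\le p$, then $H^k(\zeta,Y)\cong H^{k-1}(\zeta+r\delta_i,Y)$ for all $k\ge1$.
\item[(iii)] If $H^1(\zeta,Y)\ne0$, then there is an integer $c$ such that $1\le c\le r$,
$p\mid c(r-c)$ and $H^0(\zeta+c\delta_i,Y)\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $P\supset B$ be the minimal parabolic subgroup attached to $\delta_i$. By \cite[II.5.2]{J},
$R^j\ind_B^P\F_{-\zeta}=0$ for $j\ne1$. The dual $Q$ of $R^1\ind_B^P\F_{-\zeta}$ is zero if $r=0$.
Otherwise, up to a character, $Q$ is the $(r-1)$th symmetric power of the natural two-dimensional
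module of the Levi factor, and its weights are $\zeta+c\delta_i$ for $1\le c\le r$. The spectral
sequence for induction and the tensor identity \cite[I.4.5, I.4.8]{J} give
\[
H^k(\zeta,Y)\cong\Ext^{k-1}_P(Q,Y).
\]
This proves the first assertion and (i). If $1\le r\le p$, then $Q$ is simple, so
$Q^*\cong\ind_B^P\F_{-\zeta-r\delta_i}$. The higher derived functors of induction vanish on
$\F_{-\zeta-r\delta_i}$, and the same spectral sequence gives (ii).

For (iii), take a nonzero $P$-homomorphism $Q\to Y$. Its image contains a nonzero $U$-fixed vector
$y$, of weight $\zeta+c\delta_i$ say, where $1\le c\le r$. Let $X_+$ and $X_-$ be the standard root
vectors for $\delta_i$ and $-\delta_i$ in the Lie algebra of $P$. Then $X_-X_+$ acts on the
$(\zeta+c\delta_i)$-weight space of $Q$ as the scalar $c(r-c)$. Since $X_+y=0$, this scalar is zero in
$\F$.
\end{proof}

\section{Integral homomorphisms}\label{S:int}

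Let $\mathcal H=\Hom_{\Z\sym n}(S^\lambda_\Z,M_\Z(\alpha|\beta))$. By Theorem~\ref{T:LT}(ii), this is
a free abelian group of rank $K$ in which the span $\Z\Th$ has finite index. Let
$\den(\lambda,(\alpha|\beta))$ be the exponent of $\mathcal H/\Z\Th$. It is the least common
denominator of the coefficients needed to express the elements of $\mathcal H$ in terms of $\Th$.

For $0\le s\le\lambda_1$, let $\lambda^{(s)}$ be obtained from $\lambda$ by deleting its first $s$
columns. Write $C=C_{\le s}\times C_{>s}$, where the two factors permute the entries in the first $s$
columns and in the remaining columns respectively. Let $A_s$ be the least common multiple of the
numbers $|\stab_{C_{\le s}}(\T)|$ over all semistandard $\T$, with $A_s=1$ if $K=0$. Our aim in this
section is the following theorem.

\begin{Theorem}\label{T:den}\leavevmode
\begin{enumerate}
\item[(i)] $\den(\lambda,(\alpha|\beta))$ divides $A_s\,g^{\lambda^{(s)}}$ for all
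$0\le s\le\lambda_1$. In particular, it divides both $g^\lambda$ and $\beta!$.
\item[(ii)] $\den(\lambda,(\varnothing|\lambda'))=g^\lambda$.
\item[(iii)] If the parts of $\lambda$ are those of $\alpha$ together with $|\beta|$ further parts
equal to $1$, then $\den(\lambda,(\alpha|\beta))=\beta!$.
\end{enumerate}
\end{Theorem}

Thus $g^\lambda$ is the optimal denominator for a given $\lambda$, and $\beta!$ is the optimal
denominator for a given $(\alpha|\beta)$. We begin with a test for membership in $\Z\Th$.

\begin{Lemma}\label{L:test}
A homomorphism $\phi\in\mathcal H$ lies in $\Z\Th$ if and only if $a_\T$ divides
$\langle\phi(e_\tb),v_\T\rangle$ for every semistandard $\T$. This condition holds whenever
$\phi(e_\tb)\in\kappa M_\Z(\alpha|\beta)$.
\end{Lemma}

\begin{proof}
Since $\stab_C(\T)$ acts on $v_\T$ by the sign character, $\kappa v_\T$ is divisible by $a_\T$. So
$a_\T$ divides $\langle\kappa u,v_\T\rangle=\langle u,\kappa v_\T\rangle$ for all
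$u\in M_\Z(\alpha|\beta)$. This proves the last assertion, and shows that the elements of $\Z\Th$
satisfy the condition.

Conversely, let $\phi$ satisfy the condition, and write $\phi=\sum_\T c_\T\vartheta_\T$ with
$c_\T\in\Q$. After subtracting an element of $\Z\Th$, we may assume that no nonzero $c_\T$ is an
integer. If $\phi\ne0$, choose $\T$ minimal subject to $c_\T\ne0$. Theorem~\ref{T:LT}(i) gives
$\langle\phi(e_\tb),v_\T\rangle=c_\T a_\T$, so $c_\T\in\Z$, a contradiction.
\end{proof}

\begin{Lemma}\label{L:cut}
Let $\kappa_{>s}=\sum_{\sigma\in C_{>s}}\sgn(\sigma)\sigma$. Then
$g^{\lambda^{(s)}}e_\tb\in\kappa_{>s}S^\lambda_\Z$.
\end{Lemma}

\begin{proof}
Let $X$ be the set of entries of $\tb$ outside its first $s$ columns. The tabloids $\pi\{\tb\}$ with
$\pi\in\sym X$ span a $\Z\sym X$-module isomorphic to $M_\Z^{\lambda^{(s)}}$, in which
$y=\kappa_{>s}\{\tb\}$ is a polytabloid. By \eqref{E:kappa},
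$\kappa_{>s}\pi y=\langle\pi y,y\rangle y$ for $\pi\in\sym X$. The signed sum over $C_{\le s}$
commutes with $\sym X$ and takes $y$ to $e_\tb$. Applying it gives
\[
\kappa_{>s}\pi e_\tb=\langle\pi y,y\rangle e_\tb\qquad(\pi\in\sym X).
\]
The greatest common divisor of these scalars is $g^{\lambda^{(s)}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:den}]
(i) Let $\phi\in\mathcal H$. By Lemma~\ref{L:cut}, $g^{\lambda^{(s)}}\phi(e_\tb)=\kappa_{>s}u$ for
some $u\in M_\Z(\alpha|\beta)$. For semistandard $\T$, the integer
$\langle\kappa_{>s}u,v_\T\rangle=\langle u,\kappa_{>s}v_\T\rangle$ is divisible by
$|\stab_{C_{>s}}(\T)|$. Since $a_\T=|\stab_{C_{\le s}}(\T)|\,|\stab_{C_{>s}}(\T)|$,
Lemma~\ref{L:test} shows that $A_s\,g^{\lambda^{(s)}}\phi\in\Z\Th$. For the last assertion, take
$s=0$ and $s=\lambda_1$, and note that $\stab_C(\T)$ is conjugate to a subgroup of $\sym\beta$.

(ii) The only semistandard tableau $\T$ has column $j$ coloured $\mathbf d_j$ for each $j$. Its
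stabiliser in $\sym n$ is $C$, and $u_\T=\sum_{\tau\in R}\tau v_\T$. For $x\in\sym n$, both
$\langle u_\T,xv_\T\rangle$ and $\langle\{\tb\},xe_\tb\rangle$ equal $\sgn(\sigma)$ if $x=\tau\sigma$
with $\tau\in R$ and $\sigma\in C$, and both vanish if $x\notin RC$. They therefore agree for all
$x\in\Z\sym n$. Taking $x=\kappa\pi$, we find
\[
\langle\vartheta_\T(e_\tb),\pi v_\T\rangle=\langle e_\tb,\pi e_\tb\rangle\qquad(\pi\in\sym n).
\]
So the coefficients of $\vartheta_\T(e_\tb)$ have greatest common divisor $g^\lambda$, and the rank
one group $\mathcal H$ is generated by $\vartheta_\T/g^\lambda$.

(iii) There is a semistandard tableau: take the ordinary semistandard tableau of type $\alpha$ whose
shape is the decreasing rearrangement of $\alpha$, and continue its first column with the colours
$\mathbf d_j$. Hence $\mathcal H\ne0$. Now let $d\in\sym n$. If some $\mathbf c_j$ is repeated in a
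column of $\T_d$, then a transposition in $C$ fixes $v_d$, so $\kappa v_d=0$. Otherwise, since the
first column has length $\ell(\alpha)+|\beta|$, it contains all nodes with the colours
$\mathbf d_j$. In this case $\stab_C(\T_d)=d\sym\beta d^{-1}$, and $\kappa v_d$ is divisible by
$\beta!$. Thus $\Z\Th\subseteq\beta!\,\mathcal H$, and equality holds by (i).
\end{proof}

\begin{Remark}
By Lemma~\ref{L:test}, $\Z\Th$ consists exactly of the restrictions of homomorphisms
$M^\lambda_\Z\to M_\Z(\alpha|\beta)$. The maps attached in \cite{LT} to tableaux that are not
semistandard are also such restrictions, by the calculation preceding Theorem~\ref{T:LT}. Adding them
to $\Th$ therefore does not enlarge its span over any ring.
\end{Remark}

\section{Basis}\label{S:basis}

From now on, to say that $\Th^\OO$ \emph{is a basis} means that it is an $\OO$-basis for the whole of
$\Hom_{\OO\sym n}(S^\lambda_\OO,M_\OO(\alpha|\beta))$. We call $p$ \emph{exceptional} for the pair
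$\lambda$, $(\alpha|\beta)$ if
\[
\dim_\F\Hom_{\F\sym n}(S^\lambda_\F,M_\F(\alpha|\beta))>K.
\]
This dimension depends only on the characteristic of $\F$.

\begin{Lemma}\label{L:base}\leavevmode
\begin{enumerate}
\item[(i)] The natural map
$\OO\otimes_\Z\mathcal H\to\Hom_{\OO\sym n}(S^\lambda_\OO,M_\OO(\alpha|\beta))$ is injective. It is
surjective if and only if every exceptional prime is a non-zero-divisor in $\OO$.
\item[(ii)] $\Th^\F$ is linearly independent if and only if $p\nmid\den(\lambda,(\alpha|\beta))$.
\item[(iii)] $\Th^\OO$ is a basis if and only if $\den(\lambda,(\alpha|\beta))$ is a unit in $\OO$ and
every exceptional prime is a non-zero-divisor in $\OO$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The conditions for a linear map $S^\lambda_\OO\to M_\OO(\alpha|\beta)$ to commute with $\sym n$ are
given by an integer matrix independent of $\OO$, whose kernel over $\Z$ is $\mathcal H$. Let
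$b_1,\dots,b_k$ be its nonzero invariant factors. By the Smith normal form, its kernel over $\OO$ is
\[
(\OO\otimes_\Z\mathcal H)\oplus\bigoplus_{j=1}^k\{x\in\OO:b_jx=0\}.
\]
Taking $\OO=\F$ shows that the exceptional primes are the prime divisors of $b_1\cdots b_k$, and (i)
follows. The matrix expressing $\Th$ in a basis of $\mathcal H$ has determinant
$\pm|\mathcal H/\Z\Th|$, which has the same prime divisors as $\den(\lambda,(\alpha|\beta))$. Together
with (i), this gives (ii) and (iii).
\end{proof}

As in \cite{LT}, we use the notation $\Phi^\F$ for the space spanned by the reductions of integral
homomorphisms. By Lemma~\ref{L:base}(i), it has dimension $K$.

\subsection{Linear independence}

\begin{Theorem}\label{T:li}\leavevmode
\begin{enumerate}
\item[(i)] $\Th^\F$ is linearly independent for every bicomposition of $n$ if and only if $\lambda$ is
$p$-regular. If $\lambda$ is not $p$-regular, then it is linearly dependent for the type
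$(\varnothing|\lambda')$.
\item[(ii)] Let $s$ be the largest part of $\lambda$ occurring at least $p$ times, with $s=0$ if
there is none. Suppose that no semistandard $\lambda$-tableau of type $(\alpha|\beta)$ has $p$ nodes
of the same colour in one of its first $s$ columns. Then $\Th^\F$ is a basis for $\Phi^\F$.
\end{enumerate}
\end{Theorem}

\begin{proof}
In (ii), $\lambda^{(s)}$ is $p$-regular, and the hypothesis says that $p\nmid A_s$. So $\Th^\F$ is
linearly independent by Theorem~\ref{T:den}(i) and Lemma~\ref{L:base}(ii), and it has
$K=\dim\Phi^\F$ members. Part (i) follows from the case $s=0$ and Theorem~\ref{T:den}(ii).
\end{proof}

Part (ii) contains \cite[Theorem~4.13]{LT}, where the condition is imposed on all columns.

\subsection{Spanning}

In this subsection and the next, we assume without loss of generality that $\F$ is algebraically
closed, and use the notation of Section~\ref{SS:GL}. Let $\sym n$ act on $E^{\otimes n}$ by place
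permutations, and put
\[
W=\{w\in E^{\otimes n}:\xi w=\sgn(\xi_\alpha)w\text{ for all }\xi\in\sym{\alpha|\beta}\}.
\]
This $G$-module contains $\Lambda^\alpha E\otimes D^\beta E$, with equality if $p\ne2$ or if all
parts of $\alpha$ are $1$. Let $z\in E^{\otimes n}$ be the basis tensor whose $a$th factor is $x_j$
when $a$ lies in column $j$ of $\tb$. It has weight $\mu$ and stabiliser $C$.

\begin{Lemma}\label{L:model}
There is an isomorphism $\Hom_{\F\sym n}(S^\lambda_\F,M_\F(\alpha|\beta))\to H^0(\mu,W)$ given by
\[
\phi\mapsto w_\phi=\sum_{\pi C\in\sym n/C}\sgn(\pi)\langle\phi(\pi e_\tb),v_1\rangle\,\pi z.
\]
The same holds with $\mathbb C$ in place of $\F$.
\end{Lemma}

\begin{proof}
Identify the $\mu$-weight space of $E^{\otimes n}$ with $M^\mu_\F$, so that $z$ is the tabloid of the
transpose of $\tb$. The submodule $S^\mu_\F$ is generated by $\sum_{\tau\in R}\sgn(\tau)\tau z$.
James's kernel intersection theorem \cite[Corollary~17.18]{GJ} says that $S^\mu_\F$ is the common
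kernel, on this weight space, of the positive divided powers of the simple raising operators. Thus
$S^\mu_\F=H^0(\mu,E^{\otimes n})$.

Define
\[
\iota\colon(S^\lambda_\F)^*\to E^{\otimes n},\qquad
\iota(f)=\sum_{\pi C\in\sym n/C}\sgn(\pi)f(\pi e_\tb)\,\pi z.
\]
This map is well defined and injective, and $\iota(\pi f)=\sgn(\pi)\pi\iota(f)$ for $\pi\in\sym n$.
The module $(S^\lambda_\F)^*$ is generated by $\langle\{\tb\},-\rangle$, which $\iota$ sends to
$\sum_{\tau\in R}\sgn(\tau)\tau z$. So the image of $\iota$ is $S^\mu_\F$.

By Frobenius reciprocity, $\phi\mapsto\langle\phi(-),v_1\rangle$ identifies the homomorphism space
with the space of $f\in(S^\lambda_\F)^*$ satisfying $\xi f=\sgn(\xi_\beta)f$ for all
$\xi\in\sym{\alpha|\beta}$. The map $\iota$ takes this space onto $S^\mu_\F\cap W=H^0(\mu,W)$.
\end{proof}

In view of (G2), we need to compare divided powers with symmetric powers. Symmetrisation gives a
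$G$-homomorphism
\[
\eta_b\colon\Sym^bE\to D^bE,\qquad
x_1^{a_1}\cdots x_N^{a_N}\mapsto a_1!\cdots a_N!\;x^{(a)},
\]
where $x^{(a)}$ is the sum of the basis tensors of weight $a=(a_1,\dots,a_N)$.

Call a $G$-module \emph{twisted} if it has a filtration with factors of the form $Z^{[1]}\otimes Y$,
where $Y$ and $Z$ are polynomial modules and $Z$ is homogeneous of positive degree. The zero module
is twisted, and so is the tensor product of a twisted module with a polynomial module.

\begin{Lemma}\label{L:twisted}
The kernel and the cokernel of $\eta_b$ are twisted.
\end{Lemma}

\begin{proof}
The kernel is the degree $b$ part of the ideal $I=(x_1^p,\dots,x_N^p)$ of $\Sym E$. Since $\Sym E$ is
free over $\F[x_1^p,\dots,x_N^p]$, multiplication induces $G$-isomorphisms
\[
(\Sym^jE)^{[1]}\otimes\bigl((\Sym E)/I\bigr)\cong I^j/I^{j+1}\qquad(j\ge1).
\]
So the kernel is twisted. Contravariant duality exchanges $\Sym^bE$ with $D^bE$ and takes $\eta_b$
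to itself, so the cokernel is the contravariant dual of the kernel. This duality preserves polynomial
modules and commutes with tensor products and Frobenius twists. Hence the cokernel is twisted too.
\end{proof}

The next proposition is where the hooks of arm length $1$ enter.

\begin{Proposition}\label{P:vanish}
Let $\lambda$ be $p$-regular, let $Y$ be a polynomial $G$-module, let
$0\ne\gamma\in\Z_{\ge0}^N$, and let $X$ be a twisted module.
\begin{enumerate}
\item[(i)] $H^0(\mu-p\gamma,Y)=0$ and $H^0(\mu,X)=0$.
\item[(ii)] If $p\notin\PP_1(\lambda)$, then $H^1(\mu-p\gamma,Y)=0$ and $H^1(\mu,X)=0$.
\end{enumerate}
\end{Proposition}

\begin{proof}
As a $B$-module, $Z^{[1]}\otimes Y$ is filtered by the modules $\F_{p\gamma}\otimes Y$, where $\gamma$
runs over the weights of $Z$. Since $H^k(\mu,\F_{p\gamma}\otimes Y)=H^k(\mu-p\gamma,Y)$, it suffices to
prove the assertions about $Y$.

Put $\zeta=\mu-p\gamma$, and let $i$ be the largest index with $\gamma_i>0$. If $\mu_i=0$, then
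$\zeta_i+\dots+\zeta_N<0$. Adding simple roots cannot increase this sum, so $H^k(\zeta,Y)=0$ for all
$k$ by (G1). We may therefore assume that $\mu_i>0$, whence $i\le n=N-2$. Since $m_i<p$, we have
\[
r:=\zeta_{i+1}-\zeta_i-1=p\gamma_i-m_i-1\ge0,
\]
and Lemma~\ref{L:rankone} gives (i).

Suppose that $H^1(\zeta,Y)\ne0$, and take $c$ as in Lemma~\ref{L:rankone}(iii). By (G1),
$\zeta+c\delta_i$ is a partition. Its entries in positions $i+1$ and $i+2$ are $\mu_{i+1}-c$ and
$\mu_{i+2}$, so $1\le c\le m_{i+1}<p$. As $p\mid c(r-c)$, it follows that $p\mid r-c$, that is,
$p\mid m_i+1+c$. But $0<m_i+1+c<2p$. Hence $m_i+1+c=p$, and $p\in\PP_1(\lambda)$ by \eqref{E:P1}.
\end{proof}

\begin{Corollary}\label{C:span}
If $p\notin\PP_0(\lambda)\cup\PP_1(\lambda)$, then $p$ is not exceptional for $\lambda$ and any
bicomposition $(\alpha|\beta)$ of $n$.
\end{Corollary}

\begin{proof}
If $p=2$, the hypothesis says that $\lambda$ is a $2$-core, and we apply Theorems~\ref{T:li}(i)
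and~\ref{T:LT}(iii). Let $p$ be odd.

Suppose that $f\colon X\to X'$ is a $G$-homomorphism whose kernel and cokernel are twisted. By
Proposition~\ref{P:vanish}, the groups $H^0(\mu,\ker f)$, $H^1(\mu,\ker f)$ and
$H^0(\mu,\operatorname{coker}f)$ vanish. The long exact sequences give
\[
H^0(\mu,X)\cong H^0(\mu,\operatorname{im}f)\cong H^0(\mu,X').
\]
By Lemma~\ref{L:twisted}, this applies to the tensor product of $\eta_b$ with the identity map of any
polynomial module. Replacing the factors $\Sym^{\beta_j}E$ by $D^{\beta_j}E$ one at a time, we obtain
\[
H^0(\mu,\Lambda^\alpha E\otimes\Sym^\beta E)\cong H^0(\mu,\Lambda^\alpha E\otimes D^\beta E).
\]
The left side has dimension $K$ by (G2), and the right side is the homomorphism space by
Lemma~\ref{L:model}.
\end{proof}

\subsection{Homomorphisms that do not lift}

We now construct a homomorphism outside $\Phi^\F$ from each hook of length $p$ and arm length $1$.
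Here $\lambda$ need not be $p$-regular.

\begin{Proposition}\label{P:extra}
Suppose that $p=m_i+1+c$ with $1\le c\le m_{i+1}$. Let $\alpha$ be the partition obtained from
$\lambda$ by deleting all parts equal to $i$ and $c$ of the parts equal to $i+1$, and let
$b=i(p-1)+c$. Then $p$ is exceptional for $\lambda$ and $(\alpha|(b))$.
\end{Proposition}

\begin{proof}
Put $\omega=((p-1)^i,c)$, so that $|\omega|=b$ and $\mu=\alpha'+\omega$. The image of $\eta_b$ is
spanned by the $x^{(a)}$ with all $a_j<p$. Its highest weight is $\omega$, so $x^{(\omega)}$ is fixed
by $U$. The vector
\[
y=\bigotimes_j(x_1\wedge\dots\wedge x_{\alpha_j})\in\Lambda^\alpha E
\]
is also fixed by $U$, and has weight $\alpha'$. By Lemma~\ref{L:model},
$y\otimes x^{(\omega)}=w_\psi$ for some homomorphism $\psi$. We show that $\psi\notin\Phi^\F$.

Let $E_\Z$ be the free abelian group on $x_1,\dots,x_N$. Define
$q\colon\Lambda^\alpha E_\Z\to\Sym^{\alpha'}E_\Z$ by placing the tensor factors in the nodes of
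$[\alpha]$, row by row, and multiplying those in each column. Over $\mathbb C$, the image of $q$ is
the Schur module $V$, which is irreducible of highest weight $\alpha'$. The coefficient of
$x_1^{\alpha'_1}\otimes x_2^{\alpha'_2}\otimes\cdots$ in $q(y)$ is $1$. Hence
$(q\otimes1)(w_\psi)\ne0$ over $\F$.

Now let $\phi\in\mathcal H$. By Lemma~\ref{L:model} over $\mathbb C$, the integral tensor $w_\phi$ lies
in $\Lambda^\alpha E_\Z\otimes D^bE_\Z$, and $(q\otimes1)(w_\phi)$ is a $U$-fixed vector of weight
$\mu$ in $V\otimes D^b(\mathbb C^N)$. As $\alpha$ has no part equal to $i$, we have
$\mu_{i+1}=\alpha'_{i+1}+c>\alpha'_i$, so $\mu/\alpha'$ is not a horizontal strip. Pieri's rule gives
$(q\otimes1)(w_\phi)=0$. The formula for $w_\phi$ commutes with reduction modulo $p$, so $q\otimes1$
kills $w_\phi$ for every $\phi\in\Phi^\F$. Thus $\psi\notin\Phi^\F$.
\end{proof}

\begin{Example}
Let $p$ be odd and $\lambda=(p,2,1^{p-2})$. Taking $i=c=1$ gives the type $((p)|(p))$. So
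Proposition~\ref{P:extra} provides an explicit nonzero homomorphism in the situation of
\cite[Example~4.2]{LT}, where its existence was deduced from the structure of blocks of defect $2$.
When $\alpha$ is empty, the vector $x^{(\omega)}$ is one of the invariants of
\cite[Theorem~24.4]{GJ}.
\end{Example}

The type in Proposition~\ref{P:extra} depends on the hook. For $p$-regular partitions, one type
detects all such hooks.

\begin{Proposition}\label{P:test}
If $\lambda$ is $p$-regular and $p\in\PP_1(\lambda)$, then $p$ is exceptional for $\lambda$ and
$((1^{n-p})|(p))$.
\end{Proposition}

\begin{proof}
Put $Y=E^{\otimes(n-p)}$. The kernel of $\eta_p$ is $E^{[1]}$, so (G2) and
Proposition~\ref{P:vanish}(i) give
\[
\dim H^0(\mu,D^pE\otimes Y)\ge\dim H^0(\mu,(\operatorname{im}\eta_p)\otimes Y)
=K+\dim H^1(\mu,E^{[1]}\otimes Y).
\]
By Lemma~\ref{L:model}, it suffices to show that the last term is nonzero.

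Choose $i$ minimal such that $c:=p-1-m_i$ satisfies $1\le c\le m_{i+1}$. Then
\begin{equation}\label{E:min}
m_j=p-1\quad\text{or}\quad m_j+m_{j+1}\le p-2\qquad\text{for each }j<i.
\end{equation}
Put $\nu=\mu-p\varepsilon_i+c\delta_i$. Its entries in positions $i$ and $i+1$ are $\mu_{i+1}-1$ and
$\mu_{i+1}-c$, so $\nu$ is a partition of $n-p$. We claim that $Y$ has a $G$-submodule $Y'$ such that
\begin{equation}\label{E:claim}
H^0(\nu,Y')\ne0,\qquad H^2(\mu-p\varepsilon_j,Y')=0\quad\text{for all }j<i.
\end{equation}

When $m_j=p-1$, the vanishing for $j$ holds for every $Y'$, by Lemma~\ref{L:rankone}(i). So if
$m_j=p-1$ for all $j<i$, we may take $Y'=Y$, since $H^0(\nu,Y)\cong S^\nu_\F\ne0$.

Otherwise, $m_j\le p-2$ for some $j<i$, and repeated use of \eqref{E:min} gives
$m_{i-1}+m_i\le p-2$. The differences
\[
\nu_{i-1}-\nu_i=m_{i-1}+m_i+1,\qquad\nu_i-\nu_{i+1}=c-1,\qquad\nu_{i+1}-\nu_{i+2}=m_{i+1}-c
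\]
are then less than $p$, so $\nu$ is $p$-restricted. By (G3) we may take $Y'\cong L(\nu)$. Let $j<i$
with $m_j+m_{j+1}\le p-2$. By Lemma~\ref{L:rankone}(ii),
\[
H^2(\mu-p\varepsilon_j,Y')\cong H^1(\zeta,Y'),\qquad
\zeta=\mu-p\varepsilon_j+(p-1-m_j)\delta_j.
\]
Here $\zeta_{j+2}-\zeta_{j+1}-1=p-2-m_j-m_{j+1}\ge0$. If $H^1(\zeta,Y')\ne0$, then
Lemma~\ref{L:rankone}(iii), with index $j+1$, gives a nonzero $U$-fixed vector in $L(\nu)$ whose
weight has $j$th entry $\zeta_j=\mu_{j+1}-1<\mu_j=\nu_j$. This is impossible in a simple module, and
\eqref{E:claim} is proved.

Let $E_j$ be the $B$-submodule of $E$ spanned by $x_1,\dots,x_j$. By \eqref{E:claim},
$H^2(\mu,E_{i-1}^{[1]}\otimes Y')=0$. Hence $H^1(\mu,E_i^{[1]}\otimes Y')$ maps onto
$H^1(\mu-p\varepsilon_i,Y')$, which is isomorphic to $H^0(\nu,Y')\ne0$ by Lemma~\ref{L:rankone}(ii).
Finally, the quotient $(E^{[1]}\otimes Y)/(E_i^{[1]}\otimes Y')$ has a $B$-filtration with factors of
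the forms $\F_{p\varepsilon_j}\otimes Y$ and $\F_{p\varepsilon_j}\otimes(Y/Y')$. So $H^0(\mu,-)$
vanishes on it by Proposition~\ref{P:vanish}(i), and $H^1(\mu,E_i^{[1]}\otimes Y')$ embeds in
$H^1(\mu,E^{[1]}\otimes Y)$.
\end{proof}

\begin{Remark}
For the type $((1^{n-p})|(p))$, Lemma~\ref{L:model} identifies the homomorphism space with the space
of $\sym p$-fixed points of $S^\mu_\F$. So for $p$-restricted $\mu$, this space has larger dimension
than in characteristic zero if and only if $p\in\PP_1(\mu')$. The case $\mu_1<p$ is due to Donkin and
Geranios \cite[Lemma~2.1]{DG}.
\end{Remark}

\subsection{Main results}

We can now give the signed form of James's theorem.

\begin{Theorem}\label{T:main}
Let $\lambda$ be a partition of $n$ and let $\OO$ be a nonzero commutative ring. The following
statements are equivalent:
\begin{enumerate}
\item[(a)] $\Th^\OO$ is a basis for $\Hom_{\OO\sym n}(S^\lambda_\OO,M_\OO(\alpha|\beta))$ for every
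bicomposition $(\alpha|\beta)$ of $n$;
\item[(b)] every prime in $\PP_0(\lambda)$ is a unit in $\OO$, and every prime in $\PP_1(\lambda)$ is a
non-zero-divisor in $\OO$.
\end{enumerate}
In particular, over a field of characteristic $p$, statement \textup{(a)} holds if and only if
$\lambda$ has no hook of length $p$ and arm length at most $1$.
\end{Theorem}

\begin{proof}
Let $(\alpha|\beta)$ vary. By Theorem~\ref{T:den}(i) and (ii), the primes dividing some
$\den(\lambda,(\alpha|\beta))$ are those dividing $g^\lambda$, that is, those in $\PP_0(\lambda)$. The
set of primes that are exceptional for some $(\alpha|\beta)$ contains $\PP_1(\lambda)$ by
Proposition~\ref{P:extra}, and is contained in $\PP_0(\lambda)\cup\PP_1(\lambda)$ by
Corollary~\ref{C:span}. Since units are non-zero-divisors, Lemma~\ref{L:base}(iii) gives the
equivalence.
\end{proof}

Hook lengths are at most $n$, so the semisimple case \cite[Theorem~4.11]{LT} is included. Over a
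field, two bicompositions decide all the others.

\begin{Corollary}
Let $n\ge p$. If $\Th^\F$ is linearly independent for the type $(\varnothing|\lambda')$ and spans the
homomorphism space for the type $((1^{n-p})|(p))$, then it is a basis for every type.
\end{Corollary}

\begin{proof}
Theorem~\ref{T:li}(i) gives $p\notin\PP_0(\lambda)$, and then Proposition~\ref{P:test} gives
$p\notin\PP_1(\lambda)$.
\end{proof}

The next corollary is immediate from Theorem~\ref{T:main} and \eqref{E:P1}. Part (ii) should be
compared with \cite[Corollary~4.14]{LT}, which gives a basis for the subspace $\Phi^\F$ when
$\ell(\lambda)<p$.

\begin{Corollary}\leavevmode
\begin{enumerate}
\item[(i)] If $m_i+m_{i+1}\le p-2$ for all $i\ge1$, then $\Th^\F$ is a basis for every type. This
applies to all partitions with distinct parts when $p\ge5$.
\item[(ii)] If $\ell(\lambda)<p$, then $\Th^\F$ is a basis for every type if and only if $\lambda$ is
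not of the form $((i+1)^c,i^{p-1-c})$ with $i\ge1$ and $1\le c\le p-1$.
\end{enumerate}
\end{Corollary}

Our last theorem fixes the bicomposition and lets the partition vary.

\begin{Theorem}\label{T:type}
Let $(\alpha|\beta)$ be a bicomposition of $n$. Then $\Th^\OO$ is a basis for every partition
$\lambda$ of $n$ if and only if both of the following hold:
\begin{enumerate}
\item[(i)] $\beta!$ is a unit in $\OO$;
\item[(ii)] $2$ is a non-zero-divisor in $\OO$, or all parts of $\alpha$ are $1$.
\end{enumerate}
In particular, over a field of odd characteristic $p$, the condition is that all parts of $\beta$ are
less than $p$.
\end{Theorem}

\begin{proof}
We use Lemma~\ref{L:base}(iii). By Theorem~\ref{T:den}(i) and (iii), condition (i) holds if and only if
$\den(\lambda,(\alpha|\beta))$ is a unit for every $\lambda$. Suppose that $\alpha$ has a part greater
than $1$, and take $\lambda=(1^n)$. Then $K=0$. In characteristic $2$, however, $S^\lambda$ is
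trivial and $M(\alpha|\beta)$ is a permutation module, so $2$ is exceptional. Hence both conditions
are necessary.

Conversely, assume (i) and (ii), and let $p$ be a prime that is a zero-divisor in $\OO$ (possibly
zero). We must show that $p$ is not exceptional for any $\lambda$. By (i), all parts of $\beta$ are
less than $p$. If $p$ is odd, then each $\eta_{\beta_j}$ is an isomorphism, and the homomorphism space
has dimension $K$ by Lemma~\ref{L:model} and (G2). If $p=2$, then by (ii) all parts of $\alpha$ and
$\beta$ are $1$. So $M_\F(\alpha|\beta)$ is the regular module, and the homomorphism space has
dimension $\dim S^\lambda_\F=K$.
\end{proof}

\begin{Remark}\label{R:end}
Theorems~\ref{T:main} and~\ref{T:type} give the weakest possible hypotheses on $\lambda$ alone and on
$(\alpha|\beta)$ alone. An individual pair may violate both and still yield a basis. For instance, let
$p$ be odd, $\lambda=(2,1^p)$ and $(\alpha|\beta)=(\varnothing|(2,p))$. There is one semistandard
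tableau, and its homomorphism is nonzero by Theorem~\ref{T:li}(ii). By Lemma~\ref{L:model}, the
homomorphism space is the space of $(\sym2\times\sym p)$-fixed vectors with coordinate sum zero in
$\F^{p+2}$, which has dimension one. We do not have a combinatorial criterion covering every
individual pair, nor a formula for the dimension of the homomorphism space when $p$ is exceptional.
\end{Remark}

\end{document}
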